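\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\def \x {\times}
\def \eu{{\text{e}}}

\begin{document}

\title[Broken fibrations and taut foliations]{Broken fibrations and \\ taut foliations on $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kronheimer asked whether taut foliations on $4$-manifolds satisfy an adjunction inequality. We show that they do not, even on simply-connected manifolds with $b^+>1$: for every finitely presented group, we construct taut foliations on closed $4$-manifolds with that fundamental group, each having a leaf of large genus which is homologous to an embedded sphere.
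\end{abstract}

\maketitle

\section{Introduction}

A foliation of a closed manifold by oriented surfaces is \emph{taut} if some closed $2$-form is positive on all of its leaves \cite{Ru, Su}. In dimension three this condition has strong consequences: the manifold has infinite fundamental group \cite{N}, and the compact leaves minimize the Thurston norm \cite{T2}. In dimension four, foliations as such are flexible. Thurston showed that every $2$-plane field is homotopic to one \cite{T1}, and Mitsumatsu and Vogt studied the compact leaves that can be prescribed \cite{MV}. Those constructions do not provide tautness.

An oriented $2$-dimensional foliation $\F$ on a closed oriented $4$-manifold $X$ has a canonical class $K_\F=-e(T\F)-e(N\F)$. Kronheimer \cite{K1} asked whether tautness implies the \emph{adjunction inequality}
\begin{equation}\label{adj}
2g(S)-2\ \geq\ S\cdot S+K_\F\cdot S
\end{equation}
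for closed connected oriented surfaces $S\subset X$ of positive genus. Scorpan took this up as a conjecture \cite{Sc1, Sc2}. Compact leaves give equality in (\ref{adj}), so the inequality would make them genus minimizing. Ruled surfaces must be set aside, as they must be for symplectic forms, and we therefore take $b^+(X)>1$. The inequality then holds when the closed $2$-form is symplectic \cite{Ta, OS}, and Kronheimer proved a bound of this kind on products of a circle and a $3$-manifold \cite{K2}. A positive answer would have placed these two results under one theorem.

We show that the answer is negative. Our construction has a parallel in Baykur's study of the genera of broken Lefschetz fibrations \cite{B}. There, the round singularities allow a fiber to have larger genus than its homology class requires, and local moves exchange one kind of singularity for another while keeping the fiber class. One of our torus surgeries can be viewed as a move that leaves the class of fibrations altogether. It exchanges two parallel round singularities for a nonsingular foliation with a torus leaf, and the fiber remains both a leaf and compressible. The new leaf is a potential obstruction to tautness, and we remove this obstruction by a second surgery which makes that leaf homologically essential.

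The sections are arranged as follows.

Section~\ref{Preliminaries} contains a criterion for tautness and the results we quote. Section~\ref{Surgeries} extends the foliation by the fibers of a surface bundle across three kinds of torus surgery; the exchange just described is Proposition~\ref{trade}.

Section~\ref{Construction} proves the main result, Theorem~\ref{main}. For every finitely presented group $G$, every integer $k$ and every large $g$, there is a closed $4$-manifold with fundamental group $G$, signature $4k$ and $b^{\pm}>1$, which carries a taut foliation with a genus $g$ leaf homologous to an embedded sphere. In particular, there are taut foliations on simply-connected $4$-manifolds with arbitrarily large $b^+$. We know of no earlier simply-connected examples other than the sphere bundles over the sphere.

In Section~\ref{Versus} we deduce that (\ref{adj}) fails by arbitrarily large amounts, and that these manifolds have vanishing Seiberg-Witten invariants (Corollary~\ref{negative}). We also show that forbidding compact leaves does not restore the inequality (Theorem~\ref{noleaves}). We end with some open problems.

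\section{Preliminaries and background results}\label{Preliminaries}

All manifolds are smooth and oriented. A \emph{foliation} is a $C^\infty$ foliation of a $4$-manifold by oriented surfaces. If $\Sigma$ is a compact leaf of $\F$, then $T\F$ and $N\F$ restrict to the tangent and normal bundles of $\Sigma$, so
\begin{equation}\label{leaf}
K_\F\cdot \Sigma+\Sigma\cdot\Sigma=2g(\Sigma)-2 .
\end{equation}
A \emph{closed transversal} is a closed embedded surface $Z$ which is everywhere transverse to $\F$. Its normal bundle is $T\F|_Z$. When this bundle is trivial, the leafwise exponential map gives a tubular neighborhood $Z\x D^2$ which is foliated by the oriented disks $\{z\}\x D^2$.

The following criterion is an elementary instance of Sullivan's homological description of tautness \cite{Su}.

\begin{lem}\label{taut}
Let $\F$ be a foliation on a closed $4$-manifold $X$, and let $Z$ be a closed transversal with trivial normal bundle. Let $L_1,\dots,L_n$, $n\geq 0$, be compact leaves such that every other leaf meets $Z$. If some class in $H^2(X;\R)$ is positive on each $L_j$, then $\F$ is taut.
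\end{lem}

\begin{proof}
Represent the class by a closed form $\omega_0$. After adding exact forms supported near the $L_j$, we may assume that $\omega_0$ restricts to a positive area form on each of them. Then $\omega_0$ is positive on $T\F$ over an open neighborhood $U$ of their union.

Let $z\in X\setminus U$. The leaf through $z$ meets $Z$, so the flow of a suitable vector field tangent to $\F$ carries $Z$ to a closed transversal through $z$. Take a tubular neighborhood $Z\x D^2$ of this transversal which is foliated by disks. Pull back to it a compactly supported non-negative $2$-form on the interior of $D^2$ which is positive at the center. This gives a closed form on $X$ which is non-negative on $T\F$, and positive on $T\F$ near $z$.

Since $X\setminus U$ is compact, a finite sum $\omega_1$ of such forms is positive on $T\F$ over $X\setminus U$. For a large constant $C$, the closed form $\omega_0+C\omega_1$ is positive on $T\F$ everywhere.
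\end{proof}

The next lemma is a standard device for realizing fundamental groups; compare \cite{G, ABKP}.

\begin{lem}\label{curves}
Given a finitely presented group $G$ and a closed surface $B_0$, there is a surface $B'$, obtained by adding handles to $B_0$, and a finite set of non-separating simple closed curves in $B'$, such that the quotient of $\pi_1(B')$ by their normal closure is $G$. The curves may intersect each other.
\end{lem}

\begin{proof}
Suppose that $G$ has $m$ generators. Take a genus $m$ surface with standard curves $a_i,b_i$, and put the $b_i$ in the set. The quotient group is now free on the $a_i$. Represent the relators by generically immersed loops. At each double point of a loop, add a handle and lead one of the two strands over it. For each loop, add one more handle and lead the loop over it once. The loops become simple and non-separating. Put them in the set, together with the two standard curves of each new handle. Finally take the connected sum with $B_0$, and include the standard curves of $B_0$.
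\end{proof}

We quote two further results. For the first, recall that the signature of a surface bundle over a surface is the evaluation of a class in the second cohomology of the mapping class group. It takes all values in $4\Z$ when the fiber genus is at least three \cite{Me}. In large genus, the second homology of the mapping class group is unchanged by introducing a boundary component \cite{H}. Together these give:

\begin{prop}[Meyer, Harer]\label{signature}
For each $k\in\Z$ there are a compact surface $\Phi_0$ with one boundary component, a closed surface $B_0$, and a $\Phi_0$-bundle over $B_0$, trivialized near the boundary of the fiber, whose total space has signature $4k$.
\end{prop}

For $k=0$ a product will do, so the signature zero examples below do not depend on this proposition.

\begin{prop}[\cite{FS, Ko}]\label{SW}
If a closed $4$-manifold with $b^+>1$ contains an embedded sphere of self-intersection zero whose homology class has infinite order, then its Seiberg-Witten invariants vanish.
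\end{prop}

\section{Foliated torus surgeries}\label{Surgeries}

Let $P$ be a torus with one boundary component, and let $\gamma\subset P$ be a non-separating simple closed curve. Fix coordinates $(s,u)\in\R/\Z\x(-2,2)$ on a neighborhood of $\gamma=\{u=0\}$. Let $A$ be an annulus with coordinates $(t,w)\in\R/\Z\x[-2,2]$ and core $c=\{w=0\}$. We call $P\x A$ a \emph{block}, and foliate it by the surfaces $P\x\{pt\}$. It contains the torus
\[
T=\gamma\x c,\qquad\text{with neighborhood}\qquad \nu T=\{u^2+w^2\leq 1\}.
\]
On $\partial\nu T$ we write $\gamma$ and $c$ for the $s$- and $t$-circles, and $\mu$ for the meridian. \emph{Surgery with slope $\lambda$} replaces $\nu T$ by a copy of $T^2\x D^2$ whose meridian is the primitive class $\lambda\in H_1(\partial \nu T)$. It does not change the Euler characteristic or the signature of an ambient closed manifold.

The first two surgeries are Luttinger surgeries, in their familiar description by cutting and regluing; see for instance \cite{ADK}. The signs in the slopes will play no role.

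\begin{lem}\label{Luttinger}
The block surgered with slope $\mu\pm\gamma$, or with slope $\mu\pm c$, has a foliation which agrees with the original one near its boundary, and every leaf of which meets $\partial P\x A$.
\end{lem}

\begin{proof}
Let $\tau\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[1/2,\infty)$.

For the first slope, cut the block along $\{w=0\}$, and reglue by the map which is
\[
(s,u,t)\mapsto(s\pm\tau(u),u,t)
\]
near $T$ and the identity elsewhere. Nothing changes outside $\nu T$. The reglued $\nu T$ is a principal $T^2$-bundle over the $(u,w)$-disk. A section of it meets the boundary in a curve that winds once around the meridian and once in the $s$-direction. So, with the appropriate sign, this is the required surgery. Extended to a collar by the identity in $w$, the gluing map preserves each surface $P\x\{pt\}$. Hence the foliation survives, and its leaves are copies of $P$.

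For the second slope, cut along $\{u=0\}$ and reglue by
\[
(s,t,w)\mapsto(s,t\pm\tau(w),w).
\]
The same argument identifies the slope. Extended to a collar by the identity in $u$, this map permutes the level sets of $(t,w)$, so the foliation survives again. Each leaf is now a union of copies of $P$ cut along $\gamma$. Each such copy is connected and contains a circle $\partial P\x\{pt\}$.
\end{proof}

The third surgery has slope $\gamma$. The surgered block is the product of the $t$-circle and the $3$-manifold obtained from $P\x[-2,2]$ by surgery along $\gamma\x\{0\}$ with the surface framing. On this $3$-manifold the height function is replaced by a Morse function with one critical point of index two and one of index one. Thus the projection to $A$ becomes a broken fibration with two parallel round singularities, between which the fibers are compressed along $\gamma$. This relation between round handles and torus surgeries is well known; see \cite{BS}. We now remove the two singular circles without changing the manifold.

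\begin{prop}\label{trade}
The block surgered with slope $\gamma$ has a foliation which agrees with the original one near its boundary, and which has the following properties. The core $L$ of the new $T^2\x D^2$ is a leaf, and every other leaf meets $\partial P\x A$.
\end{prop}

\begin{proof}
We first make $T$ transverse to the foliation. Since $\gamma$ is non-separating, there is a closed $1$-form $\theta$ with compact support in the interior of $P$ and with period $1$ on $\gamma$. After adding an exact form, we may assume that $\theta=ds$ for $|u|\leq 3/2$. Let $v=\kappa(w)\,\partial_w$, where $\kappa$ has compact support in $(-2,2)$ and equals $1$ for $|w|\leq 3/2$. Consider the plane field
\[
\{\,\xi+\theta(\xi)\,v\ :\ \xi\in TP\,\}
\]
on $P\x A$. It is integrable because $\theta$ is closed, and it is the original plane field near the boundary of the block. Since $v$ is complete, each of its leaves is a covering space of $P$, and so meets $\partial P\x A$.

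Near $\nu T$ this plane field is spanned by $\partial_u$ and $\partial_s+\partial_w$. Put $s'=s-w$, and let $(r,\varphi)$ be polar coordinates in the $(u,w)$-plane. In the coordinates $(s',t,r,\varphi)$, the leaves near $\nu T$ are the level sets of $(s',t)$. In particular, a leaf meets $\nu T$ in a locally finite union of disjoint disks, and it stays connected when their interiors are removed. The $s'$-circles on $\partial \nu T$ are the curves of slope $\gamma$.

Remove the interior of $\nu T$ and glue in
\[
S^1_t\x S^1_\varphi\x D^2,
\]
where $D^2$ has polar coordinates $(r,s')$, in such a way that $(s',t,r,\varphi)$ are smooth coordinates across $r=1$. This is the surgery with slope $\gamma$. On the new piece consider the vector fields
\[
r\,\partial_r+\beta(r)\,\partial_t\qquad\text{and}\qquad\partial_\varphi ,
\]
where $\beta=1$ near $r=0$ and $\beta=0$ for $r\geq 1/2$. They are smooth, they commute, and they are linearly independent at every point. For $r\geq1/2$ they span the tangent planes of the level sets of $(s',t)$. So they extend the oriented foliation over the new piece.

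The torus $L=\{r=0\}$ is a leaf. Every other leaf of the new piece reaches $r=1$ along the flow of the first vector field, and from there it continues to $\partial P\x A$.
\end{proof}

\begin{rk}\label{why} \rm
The filling above is a form of turbulization in codimension two; compare \cite{T1, MV}. The same surgery is used by Cavalcanti and Gualtieri to produce a type change torus in a generalized complex structure \cite{CG}.

By itself, Proposition~\ref{trade} does not give taut foliations. Suppose that it is applied once in a product of closed surfaces. Then $L$ is homologous to the torus $\mu\x c\subset\partial\nu T$. If $\gamma$ is nonzero in the rational homology of the complement of $T$, this torus is rationally null-homologous, and no closed form is positive on it. We will therefore make $\gamma$ null-homologous by a separate surgery.
\end{rk}

\section{Taut foliations and simply-connected $4$-manifolds}\label{Construction}

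\begin{thm}\label{main}
Let $G$ be a finitely presented group and let $k\in\Z$. For every sufficiently large $g$ there are a closed connected $4$-manifold $X$ and a taut foliation $\F$ on $X$ such that:
\begin{enumerate}
\item[(a)] $\pi_1(X)\cong G$, the signature of $X$ is $4k$, and $b^+(X),b^-(X)>1$;
\item[(b)] $\F$ has a compact leaf $\Sigma$ of genus $g$ and self-intersection zero, which meets a closed transversal in exactly one point;
\item[(c)] for each $n$ with $0\leq n\leq g$, the class $[\Sigma]$ is represented by a connected embedded surface of genus $n$.
\end{enumerate}
\end{thm}

We will perform surgeries on product tori in a surface bundle, as in the reverse engineering of Fintushel, Park and Stern \cite{FPS}. The surgeries of slope $\gamma$ are not symplectic, and it is these that make the fundamental group computable.

\begin{proof}
\emph{The bundle.} Take $\Phi_0$ and $B_0$ from Proposition~\ref{signature}, and let $g_0$ be the genus of $\Phi_0$. Take $B'$ and its curves from Lemma~\ref{curves}. Let $B$ be the connected sum of $B'$ and a surface of genus four, formed away from the curves, and let $R\subset B$ be the genus four summand. It contains four disjoint one-holed tori $R_1,\dots,R_4$, each with a standard pair of curves. Let $\mathcal C$ consist of these eight curves and the given curves in $B'$. Then
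\begin{equation}\label{group}
\pi_1(B)/\langle\!\langle\mathcal C\rangle\!\rangle\cong G .
\end{equation}

Let $g\geq g_0+|\mathcal C|$, and let $\Phi\supset\Phi_0$ be a closed surface of genus $g$. Pull the $\Phi_0$-bundle back to $B$ by a degree one map $B\to B_0$ which is constant on $R$, and attach $(\Phi\setminus\Phi_0)\x B$ to it. We obtain a $\Phi$-bundle $E\to B$ of signature $4k$. It is a product over $R$, and also outside $\Phi_0$.

Choose disjoint one-holed tori $P_1,\dots,P_g\subset\Phi$, with $P_j\subset\Phi_0$ for $j\leq g_0$ and $P_j\subset \Phi\setminus\Phi_0$ for $j>g_0$. Let $x_j,y_j$ be a standard pair of curves in $P_j$. Put $U_j=R$ for $j\leq g_0$ and $U_j=B$ for $j>g_0$. Then the products $P_j\x U_j$ are disjointly embedded in $E$. Pick a point $q\in\Phi$ outside $\Phi_0$ and outside all the $P_j$, and set $Z=\{q\}\x B$. This is a section with trivial normal bundle.

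\smallskip
\emph{The surgeries.} For each $j$ choose $c_{j,4}\in\mathcal C$, in such a way that $c_{j,4}\subset R$ for $j\leq g_0$ and every curve of $\mathcal C$ is chosen at least once. Let $c_{j,1},c_{j,2},c_{j,3}$ be standard curves in three different $R_i$, none of which contains $c_{j,4}$.

For fixed $j$ the four curves $c_{j,i}$ are disjoint. Each has a dual curve $c^*_{j,i}\subset U_j$ which meets it transversely once and misses the other three. Choose thin annular neighborhoods $A_{j,i}$ of the $c_{j,i}$. Because of the dual curves,
\[
U_j^\circ=U_j\setminus(A_{j,1}\cup A_{j,2}\cup A_{j,3}\cup A_{j,4})
\]
is connected. The $4g$ blocks $P_j\x A_{j,i}$ are pairwise disjoint. Let $X$ be the result of the following surgeries in them, for $j=1,\dots,g$:
\[
\begin{array}{l|l|l}
\text{torus}&\text{slope}&\text{dual torus}\\ \hline
T_{j,1}=x_j\x c_{j,1}&\mu_{j,1}+x_j& y_j\x c^*_{j,1}\\
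T_{j,2}=x_j\x c_{j,2}&x_j& y_j\x c^*_{j,2}\\
T_{j,3}=y_j\x c_{j,3}&\mu_{j,3}+y_j& x_j\x c^*_{j,3}\\
T_{j,4}=y_j\x c_{j,4}&\mu_{j,4}+c_{j,4}& x_j\x c^*_{j,4}
\end{array}
\]
Here $\mu_{j,i}$ is the meridian of $T_{j,i}$. Let $N\subset E$ be the complement of the interiors of all the $\nu T_{j,i}$. We will use two observations about $N$.

\begin{enumerate}
\item[(i)] Each dual torus meets its own $T_{j,i}$ transversely once and misses all the others. So $\mu_{j,i}$ bounds a punctured copy of the dual torus in $N$.
\item[(ii)] The loops $x_j\x\{p\}$, for $p\in U_j^\circ$, are all freely homotopic in $N$. They are also freely homotopic in $N$ to the curves $x_j$ on $\partial\nu T_{j,1}$ and $\partial\nu T_{j,2}$. Likewise the loops $y_j\x\{p\}$ are freely homotopic in $N$ to each other and to the curve $y_j$ on $\partial\nu T_{j,3}$.
\end{enumerate}

\smallskip
\emph{The fundamental group.} The group $\pi_1(X)$ is the quotient of $\pi_1(N)$ by the slopes in the table. By (ii), the surgery on $T_{j,2}$ makes all the loops $x_j\x\{p\}$ null-homotopic in $X$. By (i), each of $\mu_{j,3}$ and $\mu_{j,4}$ is conjugate to a commutator in which one entry is such a loop. Hence these two meridians are trivial in $\pi_1(X)$.

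The surgery on $T_{j,3}$ now shows that the loops $y_j\x\{p\}$ are null-homotopic in $X$. By (i) again, $\mu_{j,1}$ and $\mu_{j,2}$ are trivial as well.

The meridians normally generate the kernel of the surjection $\pi_1(N)\to\pi_1(E)$. Therefore $\pi_1(X)$ is the quotient of $\pi_1(E)$ by the images of the slopes, that is, by all the $x_j$, $y_j$ and $c_{j,4}$. The $x_j$ and $y_j$ normally generate the image of $\pi_1(\Phi)$, so $\pi_1(X)\cong G$ by (\ref{group}).

The signature of $X$ is $4k$, and $\eu(X)=4(g-1)(g(B)-1)$. Since $b_1(X)$ depends only on $G$, and $g(B)\geq4$, both $b^+(X)$ and $b^-(X)$ exceed $1$ for large $g$. This proves (a).

\smallskip
\emph{The foliation.} Foliate $E$ by its fibers. Apply Lemma~\ref{Luttinger} in the blocks with $i=1,3,4$, and Proposition~\ref{trade} in the blocks with $i=2$. This gives a foliation $\F$ on $X$, with torus leaves $L_1,\dots,L_g$ in the latter blocks. The section $Z$ misses all the blocks, and remains a closed transversal with trivial normal bundle.

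A fiber of $E$ meets the blocks in a union of some of the $P_j$. The rest of that fiber is connected and meets $Z$. Hence every point outside the blocks lies on a leaf which meets $Z$. The same is true of the points of $\partial P_j\x A_{j,i}$. By Lemma~\ref{Luttinger} and Proposition~\ref{trade}, every leaf of $\F$ other than $L_1,\dots,L_g$ therefore meets $Z$.

Consider the curve $x_j$ on $\partial\nu T_{j,2}$. By (ii) it is homologous in $N$ to the curve $x_j$ on $\partial\nu T_{j,1}$. In the filling of $T_{j,1}$, that curve is homologous to $-\mu_{j,1}$, which bounds in $N$ by (i). So the original curve bounds a $2$-chain which misses $L_1,\dots,L_g$. Closing this chain with a meridian disk of $L_j$ and orienting it suitably, we get a cycle $D_j$ with
\[
D_j\cdot L_j=1,\qquad D_j\cdot L_l=0\quad\text{for } l\neq j .
\]
The Poincar\'e dual of $D_1+\dots+D_g$ is thus positive on every $L_j$. By Lemma~\ref{taut}, $\F$ is taut.

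Choose $p_0\in R$ outside all the annuli $A_{j,i}$. The fiber $\Sigma$ over $p_0$ misses the blocks, so it is a leaf of $\F$. It has genus $g$ and trivial normal bundle, and it meets $Z$ once. This proves (b).

\smallskip
\emph{Compressing the leaf.} Fix $j$, and use the coordinates of Section~\ref{Surgeries} in the block $P_j\x A_{j,2}$. Choose an embedded arc in $U_j$ which starts at $p_0$, runs in $U_j^\circ$ to the point $(t,w)=(0,2)$ of $A_{j,2}$, and then follows $t=0$ to the core of that annulus.

For $|u|\leq 1/2$, move the parallel copy of $x_j$ at height $u$ along this arc, until it reaches $\partial\nu T_{j,2}$. The annuli swept out in this way are disjoint and lie in $N$. They end on parallel curves of slope $x_j$, which bound disjoint meridian disks in the filling. Together they form an embedded copy of $D^2\x[-1/2,1/2]$ in $X$. It meets $\Sigma$ exactly in $\partial D^2\x[-1/2,1/2]$, which is an annular neighborhood of $x_j$.

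These handles are disjoint for different $j$, since the products $P_j\x U_j$ are. Compressing $\Sigma$ along any $g-n$ of them, and smoothing corners, gives a connected embedded surface of genus $n$ homologous to $\Sigma$. This proves (c).
\end{proof}

Taking $G$ to be trivial, we see that Novikov's theorem has no analogue in this setting:

\begin{cor}\label{simply}
There are closed simply-connected $4$-manifolds with taut foliations, having any prescribed signature in $4\Z$ and arbitrarily large $b^+$ and $b^-$.
\end{cor}

\section{Leaf genus versus minimal genus}\label{Versus}

We can now answer Kronheimer's question.

\begin{cor}\label{negative}
The adjunction inequality (\ref{adj}) fails for taut foliations on closed $4$-manifolds with $b^+>1$. It fails by arbitrarily large amounts, for every finitely presented fundamental group, and already for tori of self-intersection zero. Compact leaves of taut foliations need not minimize the genus in their homology classes. Moreover, the manifolds of Theorem~\ref{main} have vanishing Seiberg-Witten invariants, and admit no symplectic structure, with either orientation.
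\end{cor}

\begin{proof}
Let $X$, $\F$ and $\Sigma$ be as in Theorem~\ref{main}, and let $S$ be an embedded torus homologous to $\Sigma$. By (\ref{leaf}),
\[
2g(S)-2=0,\qquad\text{whereas}\qquad S\cdot S+K_\F\cdot S=2g-2 .
\]
The class $[\Sigma]$ is also represented by an embedded sphere. It has square zero, and it has infinite order by (b). Since $b^\pm(X)>1$, Proposition~\ref{SW} applies with both orientations. Symplectic $4$-manifolds with $b^+>1$ have a nonzero Seiberg-Witten invariant \cite{Ta}, so $X$ is not symplectic.
\end{proof}

The foliations above have torus leaves, and one might hope to repair (\ref{adj}) by excluding those. A simpler construction shows that this does not work either, although it gives no simply-connected examples.

\begin{thm}\label{noleaves}
There are closed $4$-manifolds with arbitrarily large $b^+$ which carry taut foliations without compact leaves, for which (\ref{adj}) fails.
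\end{thm}

\begin{proof}
Let $B$ be a closed hyperbolic surface. Its fundamental group acts on the Riemann sphere through $PSL_2(\R)$, without finite orbits. Let $Y\to B$ be the associated flat $S^2$-bundle, with its horizontal foliation.

Let $c$ be a simple closed geodesic. In a suitable coordinate $z$ its holonomy is $z\mapsto\lambda z$, with $\lambda>1$. Over a thin annular neighborhood of $c$, the manifold $Y$ is the quotient of $\R\x(-1,1)\x S^2$ by
\[
(t,w,z)\mapsto(t+1,w,\lambda z),
\]
and the leaves are the level sets of $z$. The cylinder $\{w=0,\ |z|=\lambda^t\}$ is invariant and transverse to the leaves. It descends to a closed transversal torus $T$. The fields $\partial_t,\partial_w$ trivialize its normal bundle.

Take a small neighborhood $T\x D^2$ foliated by disks. Replace it by $T\x F_n$, foliated by the surfaces $\{pt\}\x F_n$, where $F_n$ has genus $n\geq1$ and one boundary component. Call the result $(X_n,\F_n)$. Products of curves in $T$ with curves in $F_n$ span $2n$ mutually orthogonal hyperbolic planes in the intersection form, so $b^+(X_n)\geq 2n$.

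A sphere fiber $S$ over a point away from the annulus remains a closed transversal with trivial normal bundle. We have only replaced disks in the leaves by copies of $F_n$. So every leaf still meets $S$, and does so in an orbit of $\pi_1(B)$. By Lemma~\ref{taut}, $\F_n$ is taut. The orbits are infinite, so no leaf is compact.

Orient $S$ by $N\F_n$. Then $e(N\F_n)\cdot S=2$ and $e(T\F_n)\cdot S=0$, so $K_{\F_n}\cdot S=-2$. Tube together $m\geq1$ parallel copies of $S$ with the opposite orientation, and add a trivial handle. This gives a torus of self-intersection zero on which $K_{\F_n}$ takes the value $2m$.
\end{proof}

\begin{rk}\label{measured} \rm
Suppose that a taut foliation has a smooth transverse invariant area form $\tau$, and let $\omega$ be a closed form which is positive on the leaves. Then $\tau$ is closed, $\tau\wedge\tau=0$ and $\omega\wedge\tau>0$. For large $C$, the forms $\omega+C\tau$ and $\omega-C\tau$ are symplectic and induce opposite orientations; compare \cite{BK}. The first has canonical class $K_\F$, so (\ref{adj}) does hold for such foliations when $b^+>1$ \cite{Ta, OS}.

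The surgeries of Lemma~\ref{Luttinger} preserve the transverse area form $dt\wedge dw$. The failure of (\ref{adj}) in Theorem~\ref{main} is thus due to Proposition~\ref{trade}, where the holonomy around the torus leaf does not preserve area.
\end{rk}

\section{Related questions and problems}\label{Questions}

By Thurston's theorem, the existence of a foliation on a closed $4$-manifold depends only on its homotopy type. Corollary~\ref{negative} shows that Seiberg-Witten theory does not obstruct tautness in the expected way.

\begin{problem} \rm
Does the existence of a taut foliation on a closed $4$-manifold depend on the smooth structure? Does the $K3$ surface carry one?
\end{problem}

Theorems~\ref{main} and \ref{noleaves} leave the following case open.

\begin{problem} \rm
Is there a taut foliation without compact leaves on a closed simply-connected $4$-manifold?
\end{problem}

Finally, Remark~\ref{measured} connects this subject to Yasui's question \cite{Y} of whether a simply-connected $4$-manifold with $b^+>1$ can be symplectic with both orientations. An example as in the next problem would answer his question affirmatively.

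\begin{problem} \rm
Is there a closed simply-connected $4$-manifold with $b^+>1$ which carries a taut foliation with a smooth transverse invariant area form?
\end{problem}

\end{document}
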